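\documentclass{amsart}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}[1]{\par\medskip\noindent\emph{Proof of Claim #1:} }{\hfill$\lozenge$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\st}{st}

\begin{document}
\title[The quasiisometry class of the tree RAAGs]{Coxeter groups and commensurability in the quasiisometry class of the tree RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Coxeter groups, of any dimension and not necessarily right-angled, are quasiisometric to a right-angled Artin group defined by a tree, and prove that each of them has such an Artin group as a finite index subgroup.
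We also classify all finitely generated groups in this quasiisometry class up to commensurability.
Finally, we give a two-dimensional right-angled Coxeter group that is quasiisometric to a right-angled Artin group but commensurable to none.
\end{abstract}

\maketitle

\section{Introduction}

The right-angled Artin group (RAAG) $A_\Delta$ is called a \emph{tree RAAG} if $\Delta$ is a finite tree of diameter three or more.
These are graph manifold groups, and Behrstock and Neumann \cite{BN} proved that they are quasiisometric to one another and to no other RAAG.
One would like to know which other groups belong to their quasiisometry class, and whether such a group must be a tree RAAG up to finite index.

For right-angled Coxeter groups (RACGs) with planar, triangle-free presentation graph, Nguyen and Tran \cite{NT} answered the first question and Dani and Levcovitz \cite{DL} answered the second.
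Cashen \cite{Cas} removed planarity.
He characterized the triangle-free graphs whose RACG is quasiisometric to a tree RAAG, and showed that the RACG then has a tree RAAG subgroup of index four.
This subgroup is \emph{visible}: its standard generators are products of pairs of non-adjacent Coxeter generators.
Cashen suggests that the characterization should extend to graphs with triangles.
He leaves open whether the subgroup survives, since the criterion of Dani and Levcovitz is then unavailable.

We settle both questions for all Coxeter groups.
A Coxeter group is quasiisometric to a tree RAAG if and only if it has a finite index tree RAAG subgroup, and this is decided by a chordality condition on its presentation graph.
See Theorem~\ref{thm:coxeter}.
With triangles there may be no such subgroup that is visible, and none of index four (Example~\ref{ex:invisible}).

One might hope to go on and replace `Coxeter group' by `finitely generated group', or `tree RAAG' by `RAAG', and still promote quasiisometry to commensurability.
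We disprove both statements.

For the first we find the complete answer.
To each group in the quasiisometry class of the tree RAAGs we attach a finite weighted graph, and we show that its \emph{reduction}, taken up to scale, is a complete commensurability invariant.
Every reduced weighted graph occurs, and the group is commensurable to a RAAG exactly when the reduction is a tree.
See Theorem~\ref{thm:classification}.
In particular, commensurability of tree RAAGs can be decided in polynomial time.
The closest earlier work is by Casals-Ruiz, Kazachkov, and Zakharov \cite{CKZ1,CKZ2}.
They classified the RAAGs defined by paths and by trees of diameter four, gave a necessary linear condition for general trees, and raised the question of decidability.

For the second, Theorem~\ref{thm:hexagon} gives a triangle-free graph whose RACG is quasiisometric to a RAAG but not commensurable to any RAAG.
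The quasiisometry is an instance of the cloning operation of Cashen, Dani, Edletzberger, and Karrer \cite{CDEK}.
We know of no earlier example.

The starting point for the first two theorems is Kapovich and Leeb's theorem \cite{KL97} that quasiisometries preserve the pieces of a graph manifold.
From it we obtain a splitting with virtually $\Z$ and virtually $\Z^2$ vertex groups.
We then build finite index subgroups by gluing finite permutation actions, or finite covers, rather than by choosing generators.

\section{Preliminaries}

\subsection{Terminology}
We write $\F$ for a nonabelian free group of finite rank, and $\chi$ for the rational Euler characteristic of a virtually free group.
Two groups are \emph{commensurable} if they have isomorphic finite index subgroups.
For two subgroups of a given group the word means that their intersection has finite index in both.
Subsets of a metric space are \emph{coarsely equivalent} if their Hausdorff distance is finite.
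Two subgroups of a finitely generated group are coarsely equivalent if and only if they are commensurable, and the intersection of their $r$--neighborhoods is coarsely equivalent to their intersection \cite[Chapter~2]{MSW}.

We use Bass--Serre theory \cite{Serre} freely, in particular the following fact.
Suppose a group acts cocompactly and without inversions on a tree, with trivial edge stabilizers and with vertex stabilizers that are trivial or infinite cyclic.
Then it is free, and some basis contains a generator of one stabilizer from each orbit of vertices with nontrivial stabilizer.

\subsection{Flip groups}
\begin{definition}
Let $\Theta$ be a finite, connected, bipartite graph with at least one edge, with multiple edges allowed.
For each vertex $v$ let $\alpha_v$ be a positive integer such that $\alpha_v+1$ is at least the valence of $v$.
Let $F_v$ be free of rank $\alpha_v+1$, with a basis containing one element $x_{v,e}$ for each edge $e$ at $v$.
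The other basis elements are \emph{spare}.
The \emph{flip group} $G(\Theta,\alpha)$ is the fundamental group of the graph of groups over $\Theta$ with vertex groups $F_v\times\langle z_v\rangle$, in which an edge $e=vw$ carries a copy of $\Z^2$ identifying $x_{v,e}$ with $z_w$ and $z_v$ with $x_{w,e}$.
\end{definition}

Conjugating or inverting the $x_{v,e}$ in the edge maps does not change the group.
If $\Theta$ is a tree then $G(\Theta,\alpha)=A_\Delta$, where $\Delta$ is $\Theta$ with a leaf added for each spare generator.
The groups obtained in this way are precisely the tree RAAGs.

Realize $F_v$ by a planar surface with $\alpha_v+2$ boundary circles.
This exhibits a flip group as the fundamental group of a flip manifold in the sense of \cite{KL98}, each of whose Seifert pieces meets the boundary.
For a vertex or edge $\sigma$ of the Bass--Serre tree, let $X_\sigma$ be the corresponding coset of a vertex or edge group.
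No two of these are coarsely equivalent.

\begin{theorem}[{\cite[Theorems~3.2 and~5.3]{BN}}]\label{thm:BN}
All flip groups are quasiisometric.
A RAAG quasiisometric to them is a tree RAAG.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{KL97}}]\label{thm:KL}
A quasiisometry $\phi$ between two flip groups induces an isomorphism $\phi_*$ of their Bass--Serre trees.
The Hausdorff distance from $\phi(X_\sigma)$ to $X_{\phi_*\sigma}$ is bounded in terms of the two groups and the quasiisometry constants.
\end{theorem}

The bound for edges follows from the bound for vertices, because an edge space is the coarse intersection of its two vertex spaces.

\subsection{Visual decompositions of Coxeter groups}\label{sec:coxprelim}
Let $(W,S)$ be a Coxeter system with $S$ finite.
Its \emph{presentation graph} $\Gamma$ has vertex set $S$, and an edge $st$ labelled $m_{st}$ whenever $m_{st}<\infty$.
For $B\subset S$ let $W_B:=\langle B\rangle$, and let $B^\perp$ consist of the generators outside $B$ that commute with all of $B$.
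We write $B\times B'$ for $B\cup B'$ when $B'\subset B^\perp$.
The letter $K$ always denotes a possibly empty subset with $W_K$ finite.

A \emph{non-edge} is a pair $P=\{a,b\}$ with $m_{ab}=\infty$.
It is a \emph{pole} if $W_{P^\perp}$ is not virtually cyclic, where finite groups count as virtually cyclic.
Let $\widehat\Gamma$ be $\Gamma$ with an edge added for each pole.

We need two standard facts.
\begin{enumerate}[(C1)]
\item\label{C1} A Coxeter group is virtually abelian if and only if its irreducible factors are finite or Euclidean \cite[Section~17.2]{Davis}.
Hence if $W_B$ is 2--ended then $B=P\times K$, and if $W_B$ is virtually $\Z^2$ and $B$ contains a non-edge $P$ then $B=P\times P'\times K$. Here $P$ and $P'$ are non-edges.
\item\label{C2} If $P=\{a,b\}$ is a non-edge and $k\neq0$, the centralizer of $(ab)^k$ lies in $W_P\times W_{P^\perp}$.
Indeed, $W_P$ is the parabolic closure of $(ab)^k$, and its normalizer is $W_P\times W_{P^\perp}$ \cite[Proposition~5.5]{Deodhar}, \cite[Section~3.1]{Krammer}.
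\end{enumerate}

A \emph{tree decomposition} of a graph is a family of vertex sets, called \emph{bags}, indexed by the vertices of a finite tree $Y$.
Each vertex and edge of the graph must lie in a bag, and the bags containing a given vertex must form a subtree.
It follows that each clique lies in a bag.
The intersections of adjacent bags are the \emph{adhesion sets}.
The decomposition is \emph{reduced} if no bag is contained in an adjacent one.
This can be arranged by collapsing edges of $Y$, without creating new bags or adhesion sets.
A tree decomposition of $\Gamma$ expresses $W$ as a tree of groups, with vertex and edge groups generated by the bags and adhesion sets \cite{MT}.

A graph is \emph{chordal} if it has no induced cycle of length four or more.
Equivalently, it has a reduced tree decomposition whose bags are cliques.
The bags are then the maximal cliques, and the adhesion sets are the \emph{minimal separators}, that is, the sets that are minimal among those separating some pair of vertices \cite{BP}.
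The empty set counts as a minimal separator of a disconnected graph.

\subsection{Splittings over finite groups}
We use the relative form of Stallings' theorem.

\begin{theorem}[\cite{Swarup}]\label{thm:swarup}
Let $U$ be finitely generated, with finitely generated subgroups $H_1,\dots,H_n$.
Suppose $E\subset U$ is infinite, has infinite complement, and differs from each $Eu$ by a finite set.
Suppose each coset $uH_i$ has finite intersection with $E$ or with $U-E$.
Then $U$ splits nontrivially over a finite subgroup with every $H_i$ elliptic.
\end{theorem}

We also use relative accessibility \cite[Section~3.3]{GL}.
Given a finitely generated virtually free group and a conjugation-invariant family of subgroups, there is a finite graph of groups decomposition with finite edge groups in which the family is elliptic, and in which no vertex group splits over a finite subgroup relative to the members of the family that it contains.

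\section{Groups quasiisometric to tree RAAGs}\label{sec:structure}

Let $G$ be a finitely generated group quasiisometric to a tree RAAG, and let $f\colon A\to G$ be a quasiisometry from a flip group.
By Theorem~\ref{thm:KL}, the coarse equivalence classes of the sets $f(X_\sigma)$ are the vertices and edges of a tree $T$ that depends on neither $A$ nor $f$.
Left multiplication gives an action of $G$ on $T$.
A finite index subgroup of $G$ has the same tree, and for a flip group it is the Bass--Serre tree.

Let $G_v$ be the stabilizer of a vertex $v$, and $G_e$ the subgroup fixing both ends of an edge $e$.
Let $G^+$ be the subgroup of index at most two that preserves the two sides of the bipartition of $T$.

\begin{proposition}\label{prop:structure}
The action of $G$ on $T$ is cocompact.
There are infinite cyclic subgroups $Z_v\trianglelefteq G_v$, with $gZ_vg^{-1}=Z_{gv}$, such that:
\begin{enumerate}[(a)]
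\item\label{s:fiber} $Z_v$ has finite index in $G_e\cap G_{e'}$ for any two distinct edges $e,e'$ at $v$.
\item\label{s:edge} For each edge $e=vw$, the groups $Z_v$ and $Z_w$ generate a finite index subgroup $Z_v\times Z_w$ of $G_e$.
\item\label{s:basic} $G_v/Z_v$ is virtually $\F$. It acts cocompactly, without inversions, and with finite edge stabilizers on a tree $\Sigma_v$ whose vertices with infinite stabilizer are in equivariant bijection with the edges of $T$ at $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $A$ to be the RAAG of the path with three edges.
Each $X_v$ is an undistorted copy of $\langle x,y\rangle\times\Z$.
In it the incident edge spaces are the sets $\lambda_e\times\Z$, where $\lambda_e$ runs over the left cosets of $\langle x\rangle$.
We regard the $\lambda_e$ as disjoint lines in the Cayley tree of $\langle x,y\rangle$, and call the sets $\{u\}\times\Z$ \emph{fibers}.

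By Theorem~\ref{thm:KL} there is $r$ such that $gf(X_\sigma)$ is within Hausdorff distance $r$ of $f(X_{g\sigma})$ for all $g$ and $\sigma$.
If $g\in f(X_\sigma)$ then $f(X_{g^{-1}\sigma})$ meets the $r$--ball about $1$, which leaves finitely many possibilities for $g^{-1}\sigma$.
Thus there are finitely many orbits, and $f(X_\sigma)$ lies in finitely many right cosets of $G_\sigma$.
Conversely, a right coset $G_\sigma g$ with $g\in f(X_\sigma)$ lies in the $r$--neighborhood of $f(X_\sigma)$.
So $G_\sigma$ is coarsely equivalent to $f(X_\sigma)$.
In particular, it is finitely generated and undistorted.

For distinct edges $e,e'$ at $v$, large neighborhoods of $X_e$ and $X_{e'}$ meet in a set coarsely equivalent to a fiber.
Hence the groups $G_e\cap G_{e'}$ are 2--ended, undistorted, and commensurable to each other.
Let $z$ be an infinite order element of one of them.
Each $g\in G_v$ satisfies a relation $gz^kg^{-1}=z^l$ with $k,l\neq0$, and $|k|=|l|$ because $\langle z\rangle$ is undistorted.
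Since $G_v$ is finitely generated, some power of $z$ generates a normal subgroup $Z_v$.
There are finitely many $G_v$--orbits of edges at $v$, so after taking a further power $Z_v$ fixes all these edges.
Make this choice for one vertex in each orbit and extend by conjugation.
This gives \ref{s:fiber}.

A coarse inverse of $f$ gives a quasiisometry $G_v\to X_v$.
It sends each coset $gZ_v\subset gG_e\cap gG_{e'}$ uniformly close to two distinct edge spaces, hence into a uniform neighborhood of a fiber.
The image is a uniform quasigeodesic line, so it is at uniformly bounded Hausdorff distance from that fiber.
We therefore obtain a quasiisometry
\[h\colon Q:=G_v/Z_v\longrightarrow\langle x,y\rangle,\]
and $Q$ is virtually $\F$.
Put $H_e:=G_e/Z_v$.
For $q\in Q$, the set $h(qH_e)$ is coarsely equivalent to $\lambda_{qe}$.
In particular, $H_e$ is 2--ended.

For $e=vw$, the groups $Z_v$ and $Z_w$ are normal in $G_e$.
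They meet trivially, since fibers of $X_v$ and $X_w$ are not coarsely equivalent.
So they commute, and $Z_w$ embeds in $H_e$, necessarily with finite index.
This gives \ref{s:edge}.

Let $\Sigma_v$ be the tree given by accessibility of $Q$ relative to the $H_e$.
Since its edge stabilizers are finite, an infinite subgroup fixes at most one vertex.
For \ref{s:basic} it suffices to show that every infinite vertex stabilizer $U$ is one of the $H_e$.

Use $h$ to identify the boundaries of $Q$ and $\langle x,y\rangle$.
The group $U$ is finitely generated and has at least two limit points.
Suppose two of them are not the ends of a single $\lambda_e$.
Then the geodesic between them contains an edge labelled $y$.
Deleting this edge leaves two half-trees, and each $\lambda_e$ lies in one of them.
Let $E$ be the set of elements of $U$ that $h$ sends to the first half-tree.
The $H_e$ contained in $U$ fall into finitely many $U$--conjugacy classes, and $E$ satisfies the hypotheses of Theorem~\ref{thm:swarup} with respect to representatives of these classes.
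So $U$ splits relative to them, contrary to the choice of $\Sigma_v$.

Thus the limit set of $U$ is the pair of ends of some $\lambda_e$, and so $U\le H_e$.
As $H_e$ fixes a vertex and $U$ fixes only one, $U=H_e$.
\end{proof}

Choose the trees $\Sigma_v$ equivariantly.
For each edge $e=vw$ of $T$, identify the vertices of $\Sigma_v$ and $\Sigma_w$ that correspond to $e$.
The result is a tree $\Sigma$ with the following properties.

\begin{corollary}\label{cor:sigma}
$G$ acts cocompactly and without inversions on a tree $\Sigma$.
The stabilizer of each edge contains some $Z_v$ as a finite index normal subgroup.
The stabilizer of each vertex contains some $Z_v$, or some $Z_v\times Z_w$, as a finite index normal subgroup.
\end{corollary}

The next result is a version, for our class, of the quasiisometric rigidity in \cite{KL97} and the finite covers in \cite{KL98,Neumann}.

\begin{proposition}\label{prop:flip}
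$G$ has a finite index subgroup that is a flip group.
\end{proposition}

\begin{proof}
Let $Z_v'$ be the index three subgroup of $Z_v$.
For a vertex or edge $\sigma$ of $\Sigma$, let $N_\sigma$ be $Z'_v$ or $Z'_v\times Z'_w$, according to Corollary~\ref{cor:sigma}.
If $\epsilon$ is an edge at the vertex $\sigma$ then $N_\sigma\cap G_\epsilon=N_\epsilon$, since $N_\sigma/N_\epsilon$ is torsion-free and $G_\epsilon/N_\epsilon$ is finite.
So $G$ maps onto the fundamental group of a finite graph of finite groups $G_\sigma/N_\sigma$, which is virtually free.
Take the preimage of a torsion-free, finite index, normal subgroup, and let $H$ be its intersection with $G^+$.
Then $H$ is normal of finite index, and $H\cap G_\sigma=N_\sigma$ for all $\sigma$.

In particular, $H_e=Z'_v\times Z'_w$ for each edge $e=vw$ of $T$.
Also $[H_v,Z_v]\subset H\cap Z_v=Z'_v$, so no element of $H_v$ inverts $Z_v$.
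Hence $Z'_v$ is central in $H_v$.

The quotient $H_v/Z'_v$ acts on $\Sigma_v$ with trivial edge stabilizers, and its nontrivial vertex stabilizers are the images of the $Z'_w$ for $w$ adjacent to $v$.
So it is a nonabelian free group, with a basis containing a generator of one such image for each $H_v$--orbit of edges at $v$.
Lift this basis to $H_v$, using generators of the $Z'_w$ for these elements.
Then $H_v=F_v\times Z'_v$, and the graph of groups $T/H$ presents $H$ as a flip group.
\end{proof}

\section{Coxeter groups quasiisometric to tree RAAGs}

\begin{theorem}\label{thm:coxeter}
Let $(W,S)$ be a Coxeter system with $S$ finite and with presentation graph $\Gamma$.
The following are equivalent, where $P$ and $P'$ denote poles:
\begin{enumerate}
\item\label{i:sub} $W$ has a finite index subgroup that is a tree RAAG.
\item\label{i:qi} $W$ is quasiisometric to a tree RAAG.
\item\label{i:dec} $\Gamma$ has at least two poles, and has a reduced tree decomposition in which each bag has the form $P\times K$ or $P\times P'\times K$ and each adhesion set has the form $P\times K$.
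\item\label{i:graph} $\Gamma$ has at least two poles, and:
\begin{enumerate}
\item $\widehat\Gamma$ is chordal.
\item Each maximal clique of $\widehat\Gamma$ has the form $P\times K$ or $P\times P'\times K$.
\item Each minimal separator of $\widehat\Gamma$ has the form $P\times K$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \eqref{i:sub}$\implies$\eqref{i:qi}.

Assume \eqref{i:qi}, and let $W$ act on the tree $\Sigma$ of Corollary~\ref{cor:sigma}.
We extract a tree decomposition as Mihalik and Tschantz do \cite{MT}.
Let $Y\subset\Sigma$ be a finite subtree containing a fixed vertex of each finite $W_K$.
To a vertex of $Y$ assign the set of generators that fix it.
This is a tree decomposition of $\Gamma$, and we reduce it.
Its bags generate virtually abelian groups of rank at most two, and its adhesion sets generate subgroups of edge stabilizers of $\Sigma$.

There is at least one adhesion set, since $W$ is not virtually abelian.
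Each one generates an infinite group, since $W$ is 1--ended.
By \ref{C1} it has the form $P\times K$ for a non-edge $P=\{a,b\}$.
A nontrivial power of $ab$ lies in some $Z_v$, so it is centralized by a nonabelian free group.
By \ref{C2}, $P$ is a pole.

Every bag contains an adhesion set.
By \ref{C1} it is therefore $P\times K$ or $P\times P'\times K$, where $P$ is a pole and $P'=\{c,d\}$ is a non-edge.
Suppose $P'$ is not a pole, so that no adhesion set contains it.
Replace the bag by the two adjacent bags $P\times(K\cup\{c\})$ and $P\times(K\cup\{d\})$, and attach each former neighbor to one that contains its adhesion set.
The new adhesion set is $P\times K$.
Doing this wherever necessary and reducing again gives the decomposition required in \eqref{i:dec}.

If $P$ were the only pole then all bags would have the form $P\times K$.
Then $W=W_P\times W_{P^\perp}$ would be virtually $\Z\times\F$, contradicting Theorem~\ref{thm:BN}.
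Thus \eqref{i:qi}$\implies$\eqref{i:dec}.

The other implications use three claims, which we prove at the end.
All three concern a decomposition as in \eqref{i:dec}, indexed by a tree $Y$.
Call a bag \emph{single} or \emph{double} according to the number of poles in it.

\begin{claim}\label{c:pole}
Every pole is contained in a bag.
\end{claim}

So a decomposition as in \eqref{i:dec} is a reduced tree decomposition of $\widehat\Gamma$ into cliques.
Conversely, a tree decomposition of $\widehat\Gamma$ is also one of $\Gamma$.
By Section~\ref{sec:coxprelim}, \eqref{i:dec}$\iff$\eqref{i:graph}.

It remains to prove \eqref{i:dec}$\implies$\eqref{i:sub}.
For a pole $P$, let $Y_P\subset Y$ be the subtree of bags containing $P$.
Since cliques of $\widehat\Gamma$ lie in bags, the union of these bags is $P\times P^\perp$, and deleting $P$ from them gives a tree decomposition of $P^\perp$.
Its bags have the form $K$ or $P'\times K$, and its adhesion sets generate finite groups.

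Each edge of $Y$ lies in exactly one $Y_P$, and each vertex lies in one or two.
Hence the graph $\Theta$ with a vertex for each pole, and an edge $PP'$ for each double bag $P\times P'\times K$, is a tree with at least one edge.
Moreover, $W$ is a tree of groups over $\Theta$, with vertex groups $W_P\times W_{P^\perp}$ and edge groups $W_P\times W_{P'}\times W_K$.

\begin{claim}\label{c:numbers}
There are positive integers $n$ and $m_P$ such that $4m_Pm_{P'}|W_K|=n$ for each double bag $P\times P'\times K$, and $2m_P|W_K|$ divides $n$ for each single bag $P\times K$.
\end{claim}

For $P=\{a,b\}$, put $z_P:=(ab)^{m_P}$ and $D_P:=W_P/\langle z_P\rangle$.
The group $D_P$ has order $2m_P$.

\begin{claim}\label{c:action}
$W_{P^\perp}$ acts on a set $\Omega_P$ of size $n/2m_P$ so that:
\begin{enumerate}[(i)]
\item For each single bag $P\times K$, and each adhesion set $P\times K$, the group $W_K$ acts freely.
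\item For each double bag $P\times P'\times K$, the group $W_{P'}\times W_K$ acts through the regular action of $D_{P'}\times W_K$.
\end{enumerate}
\end{claim}

Let the vertex group $W_P\times W_{P^\perp}$ act on the $n$--element set $D_P\times\Omega_P$.
An edge group $W_P\times W_{P'}\times W_K$ inherits an action from each of its two endpoints, and both are isomorphic to the regular action of $D_P\times D_{P'}\times W_K$.
Since $\Theta$ is a tree, these isomorphisms identify all the sets $D_P\times\Omega_P$ with one set, on which $W$ acts.
Let $H$ be the stabilizer of a point.

Every edge group acts transitively.
Therefore $H$ has index $n$, and the quotient of the Bass--Serre tree by $H$ is again $\Theta$.
The edge groups of $H$ are $\langle z_P\rangle\times\langle z_{P'}\rangle$.
Its vertex groups are $\langle z_P\rangle\times F_P$, where $F_P\le W_{P^\perp}$ is the stabilizer of a point of $\Omega_P$.

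Consider the action of $F_P$ on the Bass--Serre tree of the decomposition of $W_{P^\perp}$ over $Y_P$.
By Claim~\ref{c:action}, edges and vertices coming from single bags have trivial stabilizers.
Each double bag $P\times P'\times K$ contributes exactly one orbit of vertices, with stabilizer conjugate to $\langle z_{P'}\rangle$.
So $F_P$ is free, with a basis containing a conjugate of $z_{P'}$ for each neighbor $P'$ of $P$ in $\Theta$.
It is nonabelian because $P$ is a pole.
Thus $H$ is a flip group over the tree $\Theta$, which is to say a tree RAAG.

\begin{claimproof}{\ref{c:pole}}
Suppose no bag contains the pole $P=\{a,b\}$.
Then some edge of $Y$ separates the bags containing $a$ from those containing $b$.
Each element of $P^\perp$ shares a bag with $a$ and a bag with $b$, so it lies in the adhesion set of that edge.
This makes $W_{P^\perp}$ virtually cyclic, a contradiction.
\end{claimproof}

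\begin{claimproof}{\ref{c:numbers}}
Since $\Theta$ is a tree, the equations can be solved in positive rationals $m_P$ with $n=1$.
Multiply every $m_P$ by $k$, and $n$ by $k^2$.
For sufficiently divisible $k$ the $m_P$ are integers and the divisibility conditions hold.
\end{claimproof}

\begin{claimproof}{\ref{c:action}}
We argue as in \cite[Section~II.2.6]{Serre}.
By Claim~\ref{c:numbers}, each vertex group of the decomposition over $Y_P$ has an action of the prescribed kind on a set of size $n/2m_P$.
Finite subgroups act freely in each of these actions, because $\langle z_{P'}\rangle$ is torsion-free.
Two free actions of a finite group on sets of the same finite size are isomorphic.
So the actions can be glued along the edges of $Y_P$.
\end{claimproof}
\end{proof}

If $W$ is right-angled and $\Gamma$ is triangle-free, then $K$ is empty in double bags and has at most one element in single bags.
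We may take $m_P=1$ and $n=4$, which recovers the index in \cite{Cas}.

\begin{example}\label{ex:invisible}
Let $S=\{a,b,c,d,x,y,x',y'\}$ and $m\geq2$.
Let $a$ and $b$ commute with $c,d,x,y$, let $c$ and $d$ commute with $x',y'$, and put $m_{xy}=m_{x'y'}=m$.
All other pairs are non-edges.
For $m=2$ this is a RACG.

The poles are $P=\{a,b\}$ and $P'=\{c,d\}$.
The bags $P\times\{x,y\}$, $P\times P'$, and $P'\times\{x',y'\}$ satisfy \eqref{i:dec}.
Taking $m_P=m_{P'}=m$ gives a tree RAAG subgroup of index $4m^2$.
Since $W_{\{a,x,y\}}$ has order $4m$, no torsion-free subgroup has index less than $4m$.

Suppose $H=A_\Delta$ were a visible RAAG subgroup of finite index.
It is a tree RAAG by Theorem~\ref{thm:BN}.
By \ref{C2}, the non-leaves of $\Delta$ come from poles, so they are $ab$ and $cd$, up to inversion.
Each generator of $H$ commutes with one of these.
By \ref{C2} again, it fixes an endpoint of the base edge $e$ of the Bass--Serre tree of the splitting over $\Theta$.
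So the $H$--translates of $e$ form a subtree, which is the whole tree because $H$ has finite index.
Hence $[W:H]\le[W_{P\times P'}:\langle ab,cd\rangle]=4$, a contradiction.
\end{example}

\section{Commensurability classification}

A \emph{weighted graph} is a finite, connected, bipartite, simplicial graph with at least one edge and with positive rational edge weights.
We identify it with its symmetric matrix of weights $M$, where $M_{vw}=0$ for non-adjacent vertices.
Two weighted graphs are \emph{similar} if they become isomorphic after rescaling one of them.

\begin{definition}
A \emph{folding} $\pi\colon M\to N$ of weighted graphs is a surjection of vertex sets for which there are positive rationals $p_w$, summing to $1$ over each fiber of $\pi$, such that
\begin{equation}\label{eq:fold}
\sum_{w\in\pi^{-1}(u)}M_{vw}\,p_w=N_{\pi(v)u}
\end{equation}
for all vertices $v$ of $M$ and $u$ of $N$.
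We call $M$ \emph{reduced} if every folding of $M$ is bijective.
\end{definition}

By \eqref{eq:fold}, a folding maps the neighbors of $v$ onto the neighbors of $\pi(v)$.
In particular, each fiber lies on one side of the bipartition.
A bijective folding is an isomorphism.
Foldings are a weighted analogue of equitable partitions, and the next proof adapts the fractional isomorphism argument of \cite{RSU}.

\begin{lemma}\label{lem:reduce}
Every weighted graph $M$ folds onto a reduced weighted graph $R(M)$, which is unique up to isomorphism and computable in polynomial time.
If $M$ folds onto $N$ then $R(M)\cong R(N)$.
\end{lemma}

\begin{proof}
A composition of foldings is a folding, by multiplying the weights.

Next suppose $\pi\colon M\to N$ and $\rho\colon M\to L$ are foldings, with weights $p$ and $q$, and $\rho=\tau\pi$ for some map $\tau$.
Then $\tau$ is a folding with weights $s_u:=\sum_{w\in\pi^{-1}(u)}q_w$.
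Indeed, by symmetry of $M$ and $N$,
\[
\sum_{u\in\tau^{-1}(t)}N_{u'u}s_u
=\sum_{w\in\rho^{-1}(t)}q_w\sum_{v\in\pi^{-1}(u')}p_vM_{vw}
=\sum_{v\in\pi^{-1}(u')}p_vL_{\rho(v)t}
=L_{\tau(u')t}.
\]

Call a rational stochastic matrix $J$ \emph{admissible} if $JM=MJ^{\top}$ and $J_{vw}=0$ whenever $v$ and $w$ are on opposite sides.
Averages of admissible matrices are admissible.
A folding gives an admissible matrix, with $J_{vw}=p_w$ if $\pi(v)=\pi(w)$ and $J_{vw}=0$ otherwise.
This is because $(MJ^\top)_{vw}=N_{\pi(v)\pi(w)}$ is symmetric.
Conversely:
\begin{equation}\label{eq:converse}\tag{$*$}
\begin{minipage}{.85\textwidth}
If $J$ is admissible, has positive diagonal, and is block diagonal with irreducible blocks, then the blocks are the fibers of a folding.
\end{minipage}
\end{equation}
To see this, note that $J^kM=M(J^k)^\top$ for all $k$.
By Perron--Frobenius, $J^k$ converges to a matrix $J_\infty$ whose rows in each block all equal the stationary vector $p$ of that block, which is positive and rational.
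The matrix $J_\infty M=MJ_\infty^\top$ is symmetric, and its $(v,w)$ entry depends only on the blocks of $v$ and $w$.
It defines a weighted graph $N$ satisfying \eqref{eq:fold}.

Apply \eqref{eq:converse} to the average of the matrices of two foldings.
We obtain a folding whose partition into fibers is coarser than both of theirs.
So there is a coarsest such partition.
Let $M\to R(M)$ be a folding that realizes it.
Then $R(M)$ is reduced, and by the second paragraph every target of a folding of $M$ folds onto $R(M)$.
If $M$ folds onto $N$ then it folds onto $R(N)$.
Hence $R(N)$ folds onto $R(M)$, and this folding is an isomorphism because $R(N)$ is reduced.
This also gives uniqueness.

To compute $R(M)$, let $\mathcal B$ be the bipartition.
Among the admissible matrices that are block diagonal for $\mathcal B$, find one, $J$, of maximal support, by solving one linear program per entry and averaging.
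It has positive diagonal, since the identity is admissible.
Replace $\mathcal B$ by the partition into strongly connected components of the support of $J$, and repeat until $\mathcal B$ stops changing.
The number of rounds is at most the number of vertices.
The coarsest folding partition refines $\mathcal B$ at every stage, so by \eqref{eq:converse} it equals the final $\mathcal B$.
The stationary vectors of the final $J$ then determine $R(M)$.
\end{proof}

Let $G$ be quasiisometric to a tree RAAG, with $T$ and $Z_v$ as in Section~\ref{sec:structure}.
For a vertex $v$ and an edge $e=vw$, put
\[\alpha_v:=-\chi(G_v/Z_v),\qquad \iota_e:=[G_e:Z_v\times Z_w].\]
Define a weighted graph $M(G)$ on the vertices of $T/G^+$ by
\[M(G)_{vw}:=\frac{1}{\alpha_v\alpha_w}\sum_{e}\frac1{\iota_e},\]
where $e$ runs over the edges of $T/G^+$ joining $v$ to $w$.
Compare Neumann's decomposition matrix of a graph manifold \cite{Neumann}.

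Replacing $Z_v$ by its subgroup of index $k$ divides $\alpha_v$ by $k$ and multiplies $\iota_e$ by $k$.
The commensurability class of $Z_v$ is fixed by Proposition~\ref{prop:structure}\ref{s:fiber}, so $M(G)$ depends only on $G$.
Put $R(G):=R(M(G))$.
For a flip group $G(\Theta,\alpha)$ in which $E_{vw}$ edges join $v$ to $w$, we have
\begin{equation}\label{eq:flipweights}
M(G)_{vw}=\frac{E_{vw}}{\alpha_v\alpha_w}.
\end{equation}

We also need to construct finite index subgroups of flip groups.
Equations like \eqref{eq:cover} appear as necessary conditions in \cite{CKZ1,CKZ2}.

\begin{lemma}\label{lem:cover}
Let $G=G(\Theta,\alpha)$, and let $\phi\colon\widetilde\Theta\to\Theta$ be a morphism from a finite connected graph.
Let $m_v$ and $d_v$ be positive integers, indexed by the vertices of $\widetilde\Theta$, such that for each vertex $v$ and each edge $\bar e$ at $\phi(v)$,
\begin{equation}\label{eq:cover}
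\sum_{e=vw,\ \phi(e)=\bar e}m_w=d_v.
\end{equation}
Suppose that $\phi$ is the identity, or that every vertex of $\Theta$ has a spare generator.
Then $G$ has a finite index subgroup isomorphic to $G(\widetilde\Theta,\tilde\alpha)$, where $\tilde\alpha_v=d_v\alpha_{\phi(v)}$.
\end{lemma}

\begin{proof}
For a vertex $u$ of $\Theta$, realize $F_u$ by a graph $B_u$ consisting of a tree with disjoint circles attached, one for each basis element.
Then $G$ is the fundamental group of a graph of spaces with vertex spaces $B_u\times S^1$ and with tori as edge spaces.

For a vertex $v$ of $\widetilde\Theta$, choose a $d_v$--sheeted cover $B_v\to B_{\phi(v)}$ as follows.
The circle of $\bar e$ lifts to one circle of degree $m_w$ for each edge $e=vw$ over $\bar e$, which is possible by \eqref{eq:cover}.
Each spare circle lifts to a single circle.
Under either hypothesis some circle has connected preimage, so $B_v$ is connected.
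Take the product of this cover with the $m_v$--fold cover of $S^1$.

An edge $e=vw$ now determines a torus in $B_v\times S^1$ and a torus in $B_w\times S^1$.
Both are the cover of the torus of $\phi(e)$ corresponding to $\langle z_{\phi(v)}^{m_v},z_{\phi(w)}^{m_w}\rangle$.
Joining these pairs of tori gives a connected finite cover of the graph of spaces.
The lifted circles in $B_v$ are disjoint, so up to conjugacy they represent part of a basis.
Since $\chi(B_v)=-d_v\alpha_{\phi(v)}$, the fundamental group of the cover is $G(\widetilde\Theta,\tilde\alpha)$.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $G$ and $G'$ be finitely generated groups quasiisometric to a tree RAAG.
\begin{enumerate}
\item\label{t:comm} $G$ and $G'$ are commensurable if and only if $R(G)$ and $R(G')$ are similar.
\item\label{t:all} Every reduced weighted graph is similar to $R(H)$ for some flip group $H$.
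\item\label{t:tree} $G$ is commensurable to a RAAG if and only if $R(G)$ is a tree.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that passing to a finite index subgroup $H\le G$ does not change the similarity class of $R$.
We may assume $G=G^+$ and, after taking powers, that every $Z_v$ lies in $H$.
Let $\pi\colon T/H\to T/G$ be the quotient map.
For a vertex or edge $\sigma$ of $T/H$, put $n_\sigma:=[G_\sigma:H_\sigma]$, computed at any lift.
Then
\[\alpha_v=n_v\alpha_{\pi(v)},\qquad \iota_e=\iota_{\pi(e)}/n_e.\]
By counting double cosets, the $n_w$ over a given vertex of $T/G$ sum to $[G:H]$.
Likewise, the $n_e$ for the edges at $v$ over a given edge at $\pi(v)$ sum to $n_v$.
Therefore
\[\sum_{w\in\pi^{-1}(u)}M(H)_{vw}\,n_w
=\frac1{n_v\alpha_{\pi(v)}\alpha_u}\sum_{e}\frac{n_e}{\iota_{\pi(e)}}
=M(G)_{\pi(v)u},\]
where $e$ runs over the edges from $v$ to $\pi^{-1}(u)$.
So $M(H)$ folds onto $M(G)/[G:H]$, with weights $n_w/[G:H]$.
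By Lemma~\ref{lem:reduce}, $R(H)$ and $R(G)$ are similar.
This proves the `only if' part of \eqref{t:comm}.

Now suppose $R(G)$ and $R(G')$ are similar.
By Proposition~\ref{prop:flip} and the previous paragraph, we may assume $G=G(\Theta,\alpha)$ and $G'=G(\Theta',\alpha')$.
Lemma~\ref{lem:cover}, with $\phi$ the identity and $m=d=2$, lets us double $\alpha$ and $\alpha'$.
So we may also assume that every vertex has a spare generator.

Write $M:=M(G)$ and $M':=M(G')$.
There are foldings $\pi\colon M\to N$ and $\pi'\colon M'\to cN$, with weights $p$ and $p'$, for some $N$ and some positive rational $c$.
As in Leighton's theorem \cite{Leighton}, we build a common cover on the set of pairs $(v,v')$ with $\pi(v)=\pi'(v')$.
For such pairs $\tilde v=(v,v')$ and $\tilde w=(w,w')$, put
\[L_{\tilde v\tilde w}:=\frac{M_{vw}M'_{v'w'}}{N_{\pi(v)\pi(w)}},\]
with $L_{\tilde v\tilde w}:=0$ if the denominator vanishes.
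By \eqref{eq:fold}, for fixed $\tilde v$,
\begin{equation}\label{eq:L}
\sum_{w'\in\pi'^{-1}(\pi(w))}L_{\tilde v\tilde w}\,p'_{w'}=cM_{vw},\qquad
\sum_{w\in\pi^{-1}(\pi'(w'))}L_{\tilde v\tilde w}\,p_{w}=M'_{v'w'}.
\end{equation}
For positive integers $k$ and $\ell$, define
\[m_{\tilde w}:=k\alpha_wp'_{w'},\qquad m'_{\tilde w}:=kc\,\alpha'_{w'}p_w,\qquad
d_{\tilde v}:=\frac{\ell kc}{\alpha_v},\qquad d'_{\tilde v}:=\frac{\ell kc}{\alpha'_{v'}}.\]
Choose $k$ so that all $m$ and $m'$ are integers.
Then choose $\ell$ so that all $d$ and $d'$ are integers, and each $\ell L_{\tilde v\tilde w}$ is an integer multiple of $E_{vw}E'_{v'w'}$.

Let $\widetilde\Theta$ have $\ell L_{\tilde v\tilde w}$ edges between $\tilde v$ and $\tilde w$.
Map it to $\Theta$ by distributing these edges evenly over the $E_{vw}$ edges between $v$ and $w$.
Map it to $\Theta'$ in the same way.
If $\bar e$ joins $v$ to $w$ then, by \eqref{eq:L} and \eqref{eq:flipweights}, the left side of \eqref{eq:cover} at $\tilde v$ is
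\[\frac1{E_{vw}}\sum_{w'}\ell L_{\tilde v\tilde w}\,k\alpha_wp'_{w'}
=\frac{\ell kc\,\alpha_wM_{vw}}{E_{vw}}=d_{\tilde v}.\]
The second identity in \eqref{eq:L} gives \eqref{eq:cover} for $m'$ and $d'$ in the same way.
Moreover, $d_{\tilde v}\alpha_v=d'_{\tilde v}\alpha'_{v'}=\ell kc$.
Applying Lemma~\ref{lem:cover} to one component of $\widetilde\Theta$, we find that the same flip group has finite index in both $G$ and $G'$.
This proves \eqref{t:comm}.

Given a reduced $N$, let $E$ be a multiple of $N$ with integer entries, and let $\alpha$ be a large constant.
By \eqref{eq:flipweights}, the resulting flip group has weighted graph similar to $N$.
This proves \eqref{t:all}.

If $N=R(G)$ is a tree, solve the equations $\alpha_v\alpha_w=1/N_{vw}$ along its edges in positive rationals.
Rescale so that the $\alpha_v$ are large integers.
The flip group over the underlying tree of $N$ is then a tree RAAG whose weighted graph is similar to $N$.
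By \eqref{t:comm} it is commensurable to $G$.

Conversely, a RAAG commensurable to $G$ is a tree RAAG, by Theorem~\ref{thm:BN}.
So some finite weighted tree folds onto $R(G)$.
A folding maps neighbors onto neighbors, so a cycle in $R(G)$ would lift to an infinite path without backtracking in this finite tree.
Hence $R(G)$ is a tree, which proves \eqref{t:tree}.
\end{proof}

\begin{corollary}
There is a polynomial time algorithm that decides, given two finite trees of diameter at least three, whether their RAAGs are commensurable.
\end{corollary}

\begin{proof}
Compute the two reductions by \eqref{eq:flipweights} and Lemma~\ref{lem:reduce}.
Scale each to have largest weight $1$, and test the two edge-labelled trees for isomorphism.
\end{proof}

\begin{example}
Let $\Theta$ be the 4--cycle $v_1v_2v_3v_4$, with $\alpha=(1,1,2,2)$.
The flip group has generators $z_1,z_2,z_3,z_4,y_3,y_4,t$ and relators
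\[[z_1,z_2],\quad[z_2,z_3],\quad[z_3,z_4],\quad[z_4,tz_1t^{-1}],\quad[z_3,y_3],\quad[z_4,y_4].\]
In its weighted graph the row of $v_1$ is twice the row of $v_3$, and the row of $v_2$ is twice the row of $v_4$.
By \eqref{eq:fold}, no folding identifies either pair, so the weighted graph is reduced.
This group is quasiisometric to the tree RAAGs but is not commensurable to any RAAG.
\end{example}

\begin{example}
If $\Delta$ has diameter four then $\Theta$ is a star.
Its reduction keeps one leaf for each value that $\alpha$ takes on the leaves of $\Theta$.
So this set of values, up to scale, classifies such RAAGs up to commensurability.
This recovers the classification in \cite{CKZ1}.
\end{example}

Theorem~\ref{thm:classification} also classifies the Coxeter groups of Theorem~\ref{thm:coxeter}.
In that proof $F_P$ has index $n/2m_P$ in $W_{P^\perp}$.
By \eqref{eq:flipweights}, $R(W)$ is therefore similar to the reduction of the tree $\Theta$ in which the double bag $P\times P'\times K$ has weight
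\[\frac{1}{|W_K|\,\chi(W_{P^\perp})\,\chi(W_{P'^\perp})}.\]

\section{RACGs quasiisometric to other RAAGs}

Let $C$ be a hexagon with vertices $c_i$, for $i\in\Z/6\Z$.
Let $\Gamma$ be the triangle-free graph with vertices $a_i,b_i,x_i$, in which both elements of $P_i:=\{a_i,b_i\}$ are adjacent to $x_i$ and to both elements of $P_{i+1}$.
Let $W$ be its RACG.

\begin{theorem}\label{thm:hexagon}
$W$ is quasiisometric to a RAAG, but is not commensurable to any RAAG.
\end{theorem}

\begin{proof}
Let $W_0$ be generated by all the $P_i$, and let $U_i$ be generated by $P_{i-1}\cup P_{i+1}$.
Let $W'$ be the RACG obtained by adding, for each $i$, a second vertex $x_i'$ adjacent to $a_i$ and $b_i$.
Davis and Januszkiewicz \cite{DJ} show that a RAAG is commensurable to the RACG obtained by replacing each vertex of its graph by two non-adjacent copies.
So $W_0$ is commensurable to $A_C$, and $W'$ is commensurable to the RAAG of $C$ with a leaf attached at each vertex.
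We use two claims, proved below.

\begin{claim}\label{c:clone}
$W$ is quasiisometric to $W'$.
\end{claim}

\begin{claim}\label{c:valence}
If $B$ is a finite graph of minimum valence at least two and $A_B$ is commensurable to $A_C$, then $B$ has two vertices of valence exactly two.
\end{claim}

The first claim gives the first assertion.
Suppose now that $W$ is commensurable to $A_\Delta$.
Since $W$ is 1--ended and contains no $\Z^3$, the graph $\Delta$ is connected and triangle-free.

We compare JSJ trees of cylinders over 2--ended subgroups; see \cite[Section~2.4]{Cas} for a summary.
A quasiisometry induces a type-preserving isomorphism of these trees that coarsely matches stabilizers \cite{Pap,CM}.
So an isomorphism between finite index subgroups of $W$ and $A_\Delta$ induces an equivariant isomorphism of the trees.
The two quotient graphs of groups are as follows.
\begin{itemize}
\item The only cuts of $\Gamma$, in the sense of \cite{Cas}, are the $P_i$.
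By \cite{Edl}, there is one rigid vertex, with group $W_0$.
It is joined to six cylinders, with groups $W_{P_i}\times(U_i*\langle x_i\rangle)$, by edges with groups $W_{P_i}\times U_i$.
\item By \cite{Clay,Margolis}, the cylinders of $A_\Delta$ are the groups $A_{\st(u)}$ for cut vertices $u$.
The rigid vertices are the groups $A_B$, where $B$ is a maximal biconnected subgraph other than an edge ending in a leaf.
Call such a $B$ a \emph{rigid block}.
If $u\in B$, the two are joined by an edge with group $A_{\st(u)\cap B}$.
\end{itemize}

On either side, the stabilizer $G_c$ of a cylinder vertex $c$ is virtually $\F\times\Z$.
Choose an infinite cyclic normal subgroup $Z\le G_c$ fixing the edges at $c$, and put
\[\rho(c):=\frac{\sum_\epsilon\chi(G_\epsilon/Z)}{\chi(G_c/Z)},\]
summing over the $G_c$--orbits of edges $\epsilon$ at $c$.
This does not depend on $Z$.
It is unchanged on passing to a finite index subgroup, since numerator and denominator are multiplied by the same index.
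In $W$ we have $\chi(U_i)=-1$ and $\chi(U_i*\langle x_i\rangle)=-3/2$.
So $\rho=2/3$ for every cylinder of $W$, and hence for every cylinder of $A_\Delta$.

Blocks are arranged in a finite tree, so some rigid block $B$ shares at most one vertex with other rigid blocks.
The group $A_B$ is commensurable to $W_0$.
In particular, $B$ is not an edge, so its minimum valence is at least two.
By Claim~\ref{c:valence}, some $u\in B$ has valence two in $B$ and lies in no other rigid block.

We check that $u$ is a cut vertex.
A nontrivial power of $u$ corresponds, after conjugation, to an infinite order element of $W_0$ that is centralized by a nonabelian free group.
Now $W_0$ is a graph product of infinite dihedral groups over $C$.
By \cite{Bar}, the centralizer of a cyclically reduced element is the product of a virtually abelian group with the subgroup generated by the common link of its support.
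Two vertices of $C$ have at most one common neighbor, so our element is conjugate into some $\langle a_ib_i\rangle$.
It is thus virtually central in a cylinder group.
So a power of $u$ is conjugate to a power of a cut vertex of $\Delta$, and abelianizing shows that this vertex is $u$.

The neighbors of $u$ outside $B$ are leaves; say there are $k$ of them.
The cylinder group is $\langle u\rangle\times\F_{k+2}$, and its only incident edge group is $\langle u\rangle\times\F_2$.
So $\rho=1/(k+1)\neq2/3$, a contradiction.

\begin{claimproof}{\ref{c:clone}}
This is a case of cloning \cite{CDEK}; we include the argument.
The Cayley graph of $U_i$ is a 4--valent tree.
Working outward from $1$, assign two vertices to each vertex: itself and one child if it has not yet been assigned, and two children otherwise.
This yields a bijection $\beta_i\colon U_i\to U_i\times\{x_i,x_i'\}$ with $\beta_i(1)=(1,x_i)$, whose first coordinate moves points by at most $1$.

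Choose left coset representatives for $W_{P_i}\times U_i$ in $W_0$, including $1$.
A \emph{syllable} is a word $rux_i$, with $r$ such a representative and $u\in U_i$.
By the normal form for amalgams, each element of $W$ is uniquely a product of syllables followed by an element of $W_0$, where the syllable $x_i$ never directly follows a syllable ending in $x_i$.
The same holds in $W'$, with twelve final letters in place of six.

Read a normal form from left to right, replacing $rux_i$ by $ru'\xi$, where $(u',\xi)=\beta_i(u)$.
If the preceding output syllable ends in $x_i'$, exchange the roles of $x_i$ and $x_i'$ in this step.
At every step permitted syllables correspond bijectively to permitted syllables.
So we obtain a bijection $W\to W'$ that is a translation on each coset of $W_0$.

An edge labelled $x_i$ joins elements with normal forms $g\,rup$ and $g(rux_i)p$, where $g$ is a product of syllables and $p\in W_{P_i}$.
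Their images $g'rup$ and $g'ru'\xi p$ are at distance at most $2$, since $p$ commutes with $u$, $u'$, and $\xi$.
The same computation applies to the inverse, so the bijection is bilipschitz.
\end{claimproof}

\begin{claimproof}{\ref{c:valence}}
Suitable powers of the generators of $A_B$ generate a copy of $A_B$ that embeds in $A_C$.
Since $C$ is triangle-free, a theorem of Kim and Koberda \cite[Theorem~1.11]{KK} embeds $B$ in the extension graph of $C$.
The vertices of this graph are the conjugates of the $c_i$, and two are adjacent when they commute.

Write each vertex as $gc_ig^{-1}$ with $g$ shortest in $gA_{\st(c_i)}$, and call $|g|$ its \emph{depth}.
Let $D(g)$ be the set of generators that, up to inversion, can end a reduced word for $g$.
This is a clique of $C$, and $g$ is shortest in $gA_{\st(c_i)}$ if and only if $D(g)\cap\st(c_i)=\emptyset$.

The neighbors of $gc_ig^{-1}$ are the elements $(gh)c_j(gh)^{-1}$, where $\{j,j'\}=\{i-1,i+1\}$ and $h\in\langle c_j,c_{j'}\rangle$ does not end in $c_j^{\pm1}$.
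If $h\neq1$ then $|gh|=|g|+|h|$ and $c_{j'}\in D(gh)$.
So $D(gh)\subset\st(c_{j'})$.
Since $c_i\notin D(gh)$, the set $D(gh)$ misses $\st(c_j)$, and this neighbor has depth $|gh|>|g|$.

Hence a deepest vertex $gc_ig^{-1}$ of $B$ has exactly the two neighbors $gc_{i\pm1}g^{-1}$ in $B$.
The clique $D(g)$ cannot contain both $c_{i+2}$ and $c_{i-2}$.
So one of these two neighbors also has depth $|g|$, and it too has valence two.
\end{claimproof}
\end{proof}

\section{Further remarks}

The index $n$ in the proof of Theorem~\ref{thm:coxeter} is explicit, but we do not claim that it is the least possible.

For groups other than Coxeter groups, Theorem~\ref{thm:classification} decides commensurability to a tree RAAG.
It does not say when the tree RAAG can be found as a subgroup.
It does give a simple sufficient condition for commensurability: if $G^+$ has finite abelianization then $T/G^+$ is a tree, and hence so is $R(G)$.

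Theorem~\ref{thm:hexagon} shows that the question of which RACGs are commensurable to RAAGs differs from the quasiisometry question of \cite{CDEK}, already in dimension two.
We do not resolve either question for general RAAGs.

\end{document}
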